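\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\pd}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Bounding knot width by bridge number and trunk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the width $w(K)$, the bridge number $b(K)$, and the trunk $\tr(K)$ of an arbitrary knot $K$. We show that $w(K) \leq C \cdot \tr(K)^3 \cdot b(K)$ for a universal constant $C$, so that width and bridge number agree up to a constant factor on knots of bounded trunk. We also show that every thin position gives a lower bound for bridge number: at most $C t^2 \, b(K)$ of its levels meet the knot in $t$ or fewer points, and it has at most $C \, b(K)^{5/3}$ maxima. The main tool is a coarse version of Schubert's additivity theorem for any family of incompressible meridional spheres, in which the multiplicative loss does not depend on the number of spheres. Finally, we prove that knots with diagrams of bounded tree-width, including all arborescent knots, have width $O(b \log b)$.
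\end{abstract}

\maketitle

\section{Introduction}
The bridge number $b(K)$ of a knot $K$ in $S^3$, due to Schubert \cite{schub}, and the width $w(K)$, due to Gabai \cite{gabai}, both measure how simply $K$ can be placed with respect to a height function. It follows quickly from the definitions that
\[ 6\,b(K) - 4 \leq w(K) \leq 2\,b(K)^2. \]
Connected sums of 2-bridge knots attain the lower bound. Knots that attain the upper bound are called \emph{bridge-thin}, and by a theorem of Thompson \cite{thomps} they include all knots with no essential meridional planar surface. In \cite{zupan}, Zupan proves that the relationship between the two invariants is preserved by cabling: a $(p,q)$-cable of a nontrivial knot $J$ has width $q^2 \cdot w(J)$, and it is bridge-thin exactly when $J$ is. For general knots the relationship is much less clear. Blair and Tomova \cite{blairtom} have found a thin position with more than $b(K)$ maxima, and the elementary estimates above only show that a thin position has $O(b(K)^2)$ maxima. One would like to know what places $w(K)$ between its linear and quadratic bounds, and how much a thin position says about $b(K)$. \\

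The answers we give involve the \emph{trunk} $\tr(K)$, defined by Ozawa \cite{ozawa} as the least $t$ such that some position of $K$ meets every level sphere in at most $t$ points. If a single position minimized both trunk and bridge number, we would have $w(K) \leq 2 \tr(K) \, b(K)$. However, Davies and Zupan \cite{davies} give evidence that such a position need not exist. Our first theorem shows that a position of small trunk can always be traded for one in which both quantities are controlled.

\begin{thm}\label{main1}
Let $K$ be a knot with $\tr(K) = t$. Then $K$ has a position with at most $171\,t \cdot b(K)$ maxima that meets every level sphere in at most $58\,t^2$ points. In particular,
\[ w(K) \leq 2 \cdot 10^4 \cdot \tr(K)^3 \cdot b(K). \]
\end{thm}

Thus width is linear in bridge number on every collection of knots of bounded trunk. Our second theorem applies to an arbitrary thin position of an arbitrary knot. Here a \emph{level} is counted once for each gap between consecutive critical points.

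\begin{thm}\label{main2}
Let $k$ be any thin position of a knot $K$. For every $t \geq 2$, at most $3 \cdot 10^4 \cdot t^2 \cdot b(K)$ levels meet $k$ in $t$ or fewer points. Consequently, $k$ has at most $10^5 \cdot b(K)^{5/3}$ maxima.
\end{thm}

The method also applies when the knot is narrow in a tree-like sense, as studied by de Mesmay, Purcell, Schleimer, and Sedgwick \cite{tree}.

\begin{thm}\label{main3}
There is a constant $C$ such that if $K$ has a diagram of tree-width $n$, then
\[ w(K) \leq C (n+1)^3 \cdot b(K) \log_2 (3\,b(K)). \]
\end{thm}

All three results rest on an extension of Schubert's formula for the bridge number of a connected sum. A family of disjoint spheres cuts $(S^3,K)$ into pieces. For each piece $X$, let $c(X)$ be the least number of critical points on the edges of the graph obtained by crushing each boundary sphere of $X$ to a vertex.

\begin{thm}\label{main4}
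Let $\Ss$ be a finite family of disjoint spheres that meet $K$ transversely and are incompressible in its complement. Suppose that each sphere meets $K$ in at least $2$ and at most $t$ points, where $t \geq 2$, and let $T$ be the total number of these points. Then
\[ 2\,b(K) - 2T \leq \sum_X c(X) \leq 28\,t\,(b(K) + T), \]
where the sum is over the pieces cut out by $\Ss$.
\end{thm}

The closest earlier results are those of Blair, who gives lower bounds for the bridge number of a Conway product \cite{blair1} and of an $n$-strand tangle product \cite{blair2}. His bounds are much sharper, but they concern a single sphere and require extra hypotheses on the bridge position. Theorem \ref{main4} has no such hypotheses. What matters most for us is that the factor $28\,t$ is paid only once, however many spheres there are. In this respect the theorem is analogous to the bounds of Scharlemann and Schultens \cite{annuli} for the tunnel number of a sum of many knots. \\

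We have not tried to optimize the constants, and we have not been able to determine the best exponents. Bridge-thin knots show that the exponent $3$ in Theorem \ref{main1} cannot be lowered below $1$. We do not know whether $w(K) \leq C \cdot \tr(K) \cdot b(K)$ always holds, or whether every thin position has $O(b(K))$ maxima.

\section{Preliminaries}
Let $h:S^3 \rightarrow \R$ be a Morse function whose only critical points are a maximum $+\infty$ and a minimum $-\infty$. Let $\K$ be the set of embeddings $k$ isotopic to $K$ that miss $\pm\infty$ and on which $h$ is Morse with distinct critical values. Given $k \in \K$, pick one level sphere between each pair of consecutive critical points, and let $x_1,\dots,x_p$ be the numbers of points in which these spheres meet $k$. We call $(x_1,\dots,x_p)$ the \emph{tuple} of $k$, and we set
\[ w(k) = \sum x_i, \qquad \tr(k) = \max x_i, \qquad b(k) = \frac{p+1}{2}. \]
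The invariants $w(K)$, $\tr(K)$, and $b(K)$ are the minima of these quantities over $\K$, and $k$ is a \emph{thin position} if $w(k) = w(K)$. Consecutive entries of the tuple differ by $2$, so $w(k) \geq 6\,b(k)-4$ and $w(k) \geq \tr(k)^2/2$. A minimal bridge position shows that $w(K) \leq 2\,b(K)^2$. Hence
\begin{equation}\label{trunkbound}
\tr(K) \leq \tr(k) \leq 2\,b(K) \qquad \text{for every thin position } k.
\end{equation}

We will also need positions of finite graphs in $S^3$. Graphs are considered up to ambient isotopy, and their vertices are not rigid. A \emph{position} of a graph is a representative missing $\pm\infty$ such that $h$ is Morse on each edge and has no critical points at the ends of edges. After deleting a monotone arc from $-\infty$ to $+\infty$, we may picture a position in $\R^3$, with $h$ the vertical coordinate.

\begin{defn}
A vertex of a position is \textbf{upper} if all of its edges descend from it, and \textbf{lower} if all of its edges ascend from it. A position is \textbf{signed} if every vertex is upper or lower.
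\end{defn}

We will use three simple moves.
\be
\item[(M1)] A vertex of valence $q$ can be made upper, or lower, by bending the ends of its edges. This adds at most $q$ critical points.
\item[(M2)] An upper vertex can be raised to any height along a monotone arc missing the graph, and a lower vertex can be lowered in the same way. This adds no critical points.
\item[(M3)] The edges at an upper or lower vertex $v$ can be braided arbitrarily near $v$ without changing any heights. The mapping class group of a punctured sphere is generated by half twists, so this realizes any orientation-preserving change in the identification of a small punctured sphere around $v$.
\ee

Suppose that a family of disjoint spheres meets a graph $G$ transversely and misses its vertices. The closures of the complementary regions of the spheres are called \emph{pieces}. Each piece $X$ is a punctured 3-sphere. Attaching a ball to each component of $\pd X$ gives a new copy $\hat{X}$ of $S^3$, and coning off the points of $G \cap \pd X$ in each ball gives a graph $G_X \subset \hat{X}$. If a sphere misses $G$, its ball is left empty. Every sphere that meets $G$ thus gives rise to two vertices, one for each adjacent piece. \\

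The next lemma reassembles positions of the pieces. Constructions of this kind appear in the work of Heath and Kobayashi on signed vertex graphs \cite{heath2} and in that of Scharlemann and Schultens \cite{planar}.

\begin{lemma}\label{glue}
Suppose that every sphere in the family meets $G$ and that a position of $G_X$ is given for every piece $X$. Suppose that for each sphere, the two corresponding vertices have the same height, one is upper, and the other is lower. Then $G$ has a position in which the height function on each $G \cap X$ is the given one.
\begin{proof}
By induction it suffices to treat one sphere. Let $G_1$ and $G_2$ be the two graphs, with upper vertex $v_1$ and lower vertex $v_2$. Translate the graphs horizontally to opposite sides of a vertical plane. The level of $v_i$ meets $G_i$ in finitely many points, so a level-preserving isotopy drags $v_i$ along a horizontal arc to a point $o$ of the plane, while the rest of $G_i$ stays on its own side. In a small ball around $o$, join the edges of $G_1$ to those of $G_2$ by a monotone braid. The resulting pair is the union of the two pieces along their boundary spheres. By (M3), we may choose the braid to realize the original gluing map.
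\end{proof}
\end{lemma}

\begin{defn}
A \textbf{system} for $K$ is a finite family $\Ss$ of disjoint spheres in $S^3$, each of which meets $K$ transversely in a nonempty set. The points of intersection are \textbf{punctures}, and the arcs into which they cut $K$ are \textbf{strings}. The system is \textbf{incompressible} if $S \setminus K$ is $\pi_1$-injective in $S^3 \setminus K$ for every $S \in \Ss$. The \textbf{complexity} $c(X)$ of a piece $X$ is the least number of critical points on the edges of a position of $K_X$.
\end{defn}

An incompressible system may contain parallel spheres, as well as twice-punctured spheres that cut off trivial arcs.

\section{Compressing a system of spheres}
Level spheres are usually compressible, and even the thin levels of a thin position may be \cite{blairzup}. Heath and Kobayashi \cite{heath1} obtain essential tangle decompositions by compressing thin levels. We need the following observation, which holds for any system and requires no thinness: compression does not disturb the heights of the strings.

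\begin{lemma}\label{compress}
Let $\Ss$ be a system for $K$, and suppose that a signed position of $K_X$ is given for each piece $X$. Then there is an incompressible system $\Ss'$ with the same punctures, and hence the same strings, such that
\be
\item the punctures of each sphere of $\Ss'$ lie in a single sphere of $\Ss$;
\item the strings of each piece of $\Ss'$ lie in a single piece of $\Ss$;
\item for each piece $Y$ of $\Ss'$, the graph $K_Y$ has a signed position in which every string has its original height function.
\ee
\begin{proof}
Suppose that $\Ss$ is not incompressible. By van Kampen's theorem and the Loop Theorem, some piece $X$ contains a properly embedded disk $D$ missing $K$, whose boundary cuts a sphere $S \subset \pd X$ into two disks that both contain punctures. Let $Z$ be the piece on the other side of $S$. Compress $S$ along $D$. This replaces $S$ with two spheres, cuts $X$ into two pieces $X'$ and $X''$, and replaces $Z$ with a piece $Z'$ obtained by attaching a 2-handle to $Z$. \\

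The graph $K_{X'}$ is isotopic to the subgraph of $K_X$ formed by the strings of $X'$. Indeed, the ball in $\hat{X}$ bounded by the new boundary sphere of $X'$ is the ball attached to $S$ together with a second ball, glued to it along a disk, which contains $X''$. Once the strings of $X''$ are erased, this second ball is empty. Hence $K_{X'}$, and likewise $K_{X''}$, inherits a signed position from $K_X$. \\

The graph $K_{Z'}$ is obtained from $K_Z$ by splitting the vertex $v$ corresponding to $S$ into two vertices, along a disk bounded by $\pd D$ in a small ball around $v$. By (M3) we may assume that this disk is vertical. We may then pull the two new vertices apart horizontally, which gives a signed position of $K_{Z'}$ with the same heights. \\

Thus the new system satisfies (1), (2), and (3). Each compression increases the number of pieces and keeps the same strings, and every piece contains a string. The process therefore stops.
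\end{proof}
\end{lemma}

\section{Efficient position of an incompressible system}\label{eff}
In this section and the next, $\Ss$ is a nonempty incompressible system with $T$ punctures, $F$ is the union of its spheres, and $b = b(K)$. We isotope the pair $(K,F)$ so that $K$ has exactly $b$ maxima and $h \mid_F$ is Morse. An \emph{event} is a critical point of $K$, a critical point of $F$, or a puncture. We assume that distinct events occur at distinct heights. \\

A simple closed curve in $F \setminus K$ is \emph{trivial} if it bounds a disk in $F \setminus K$. Incompressibility enters only through the following fact.

\begin{lemma}\label{planar}
Let $P$ be a connected subsurface of a regular level sphere whose boundary consists of curves of $F$.
\be
\item[(a)] If every curve of $\pd P$ is trivial and $P$ contains a curve homotopic in $S^3 \setminus K$ to a nontrivial curve of $F$, then $P$ meets $K$.
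\item[(b)] The number of nontrivial curves in $\pd P$ plus $|P \cap K|$ is not equal to $1$.
\ee
\begin{proof}
Trivial curves are null-homotopic in $S^3 \setminus K$, whereas nontrivial curves and meridians are not. Since $P$ is planar, $\pi_1(P \setminus K)$ is normally generated by the loops around all but any one of its boundary components and punctures. Both statements follow.
\end{proof}
\end{lemma}

Let $\sigma$ be a saddle of $F$. Passing the level of $\sigma$ in one direction, two level curves $s_1$ and $s_2$ are banded together into a single curve $s$. The band lies in a component of the level sphere cut along $F$. We call this component $C_\sigma$; its boundary contains $s_1$ and $s_2$.

\begin{defn}
The saddle $\sigma$ is \textbf{inessential} if $s_1$ or $s_2$ is trivial. Otherwise, it is a \textbf{fork} if $s$ is nontrivial and a \textbf{turn} if $s$ is trivial. We say that $(K,F)$ is in \textbf{efficient position} if $K$ has $b$ maxima and $F$ has no inessential saddles.
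\end{defn}

The next lemma is due to Schultens \cite[Lemmas 1 and 2]{bridge}. She states it for a companion torus, but her argument uses neither the genus nor the connectedness of the surface, and it needs only one disk in the surface to miss $K$. We recall the argument to make this clear.

\begin{lemma}\label{pop}
The pair $(K,F)$ can be isotoped into efficient position.
\begin{proof}
Minimize the number of critical points of $F$, subject to the condition that $K$ has $b$ maxima. Suppose that there is an inessential saddle. Passing to an innermost one, we find a saddle $\sigma$ whose singular leaf is a wedge of two loops, the first of which bounds a disk $D \subset F \setminus K$ with exactly one critical point in its interior. Say this point is a maximum. Let $D'$ be the level disk that is bounded by the first loop and does not contain the second, and let $B$ be the ball above $D'$ bounded by $D \cup D'$. \\

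If $B$ contains $+\infty$, choose a monotone arc from the maximum of $D$ to $+\infty$ that misses $K$ and meets $F$ only at maxima. Starting with the highest, push each of these maxima up the arc and across $+\infty$. This fixes $K$ and does not change the number of critical points of $F$, and afterward $B$ does not contain $+\infty$. This is the Pop Over Lemma of \cite{bridge}. \\

Now shrink the parts of $K$ and $F$ inside $B$ horizontally and lower them to just below $D'$. Any punctures in $B$ are carried along, and no critical points are created. We may then replace $D$ with $D'$ and tilt slightly, cancelling $\sigma$ with the maximum of $D$. This is the Pop Out Lemma of \cite{bridge}, and it contradicts minimality.
\end{proof}
\end{lemma}

From now on, $(K,F)$ is in efficient position. A fork separates the punctures of its sphere into three nonempty sets. It is therefore a branch point of a tree whose leaves are punctures, and so there are at most $T$ forks. If $\sigma$ is a turn, then the disk $D_\sigma \subset F \setminus K$ bounded by $s$ contains no saddle, and hence it contains exactly one critical point. We call $D_\sigma$ the \emph{cap} of $\sigma$, and we call $\sigma$ an \emph{upper} or a \emph{lower} turn according to whether this point is a maximum or a minimum. Distinct turns have disjoint caps. We have no bound on the total number of turns, but only some of them will matter.

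\begin{defn}
A turn $\sigma$ is \textbf{large} if $C_\sigma$ meets $K$ or has a nontrivial boundary curve other than $s_1$ and $s_2$. Otherwise, $\sigma$ is \textbf{small}.
\end{defn}

The next bound is independent of the system $\Ss$.

\begin{lemma}\label{forest}
There are at most $2b-2$ large turns.
\begin{proof}
We show that there are at most $b-1$ large upper turns; lower turns are handled symmetrically. Let $\sigma$ be a large upper turn, and let $L_\sigma$ be the level sphere just above $\sigma$ that contains $s = \pd D_\sigma$. Cut $L_\sigma$ along all of the trivial curves of $F \cap L_\sigma$, and let $P_1$ and $P_2$ be the two components adjacent to $s$. One of them contains a vertical translate of a curve parallel to $s_1$. The other contains a translate of $C_\sigma$ with the band removed, so it contains a point of $K$ or a nontrivial curve of $F$. By Lemma \ref{planar}(a), both $P_1$ and $P_2$ meet $K$. \\

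Choose an arc in $P_1 \cup P_2$ from a point of $K \cap P_1$ to a point of $K \cap P_2$ that crosses $s$ once and meets no other trivial curve. Extend both of its ends upward along $K$ until they reach maxima, and call the resulting path $\gamma_\sigma$. Caps miss $K$, and all of their level curves are trivial. Hence $\gamma_\sigma$ is disjoint from the cap of every other turn. \\

Form an abstract graph whose vertices are the $b$ maxima of $K$ and whose edges are the paths $\gamma_\sigma$. Suppose that this graph contains a cycle, and let $\sigma$ be the lowest turn that appears in it. The cycle gives a closed path in the ball above $L_\sigma$ that crosses the properly embedded disk $D_\sigma$ exactly once. This is impossible, since $D_\sigma$ separates that ball. The graph is therefore a forest, and it has at most $b-1$ edges.
\end{proof}
\end{lemma}

\section{The complexity of the pieces}
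Fix a piece $X$ of $\Ss$. To find a position of $K_X$, we first replace each vertex of $K_X$ with a tree that follows the level curves of the corresponding sphere. The idea of capping off level surfaces and working with the graph that records their components comes from Scharlemann and Schultens \cite{planar}; see also Guo and Li \cite{guoli}. \\

Choose one regular level sphere between each pair of consecutive events, one above all events, and one below. These meet $\pd X$ in disjoint curves, which bound disjoint disks in the balls of $\hat{X} \setminus \text{int}(X)$. The disks cut these balls into smaller balls. In each smaller ball, take the cone on its puncture, if it has one, together with the centers of those disks in its boundary that are bounded by nontrivial curves. A curve is nontrivial exactly when it separates the punctures of its sphere. Thus for each sphere $S \subset \pd X$, the cones fit together to form an unknotted tree $\Gamma_S$ whose leaves are the punctures of $S$. Let
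\[ G = (K \cap X) \cup \bigcup_S \Gamma_S \subset \hat{X}. \]
Ignoring vertices of valence two, $G$ is a knot or a trivalent graph. Replacing each $\Gamma_S$ with a cone recovers $K_X$, and $G$ is connected because $K$ is. For a knot or trivalent graph $H$, let $\kappa(H)$ be the least value of the number of critical points plus the number of vertices, over all positions of $H$.

\begin{lemma}\label{contract}
If each sphere of $\pd X$ has at most $t$ punctures, then $c(X) \leq t \cdot \kappa(G)$.
\begin{proof}
Take a position that realizes $\kappa(G)$, and choose a noncritical base point on an edge of each $\Gamma_S$. Shrinking $\Gamma_S$ to its base point drags each adjacent string along a path in $\Gamma_S$. At most $t$ of these paths pass any given point, and they may be drawn parallel to one another. Hence each critical point or vertex of $G$ gives rise to at most $t$ critical points of $K_X$.
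\end{proof}
\end{lemma}

Each component $C$ of the intersection of $X$ with a chosen level sphere is capped off by the disks above to give a sphere $\hat{C} \subset \hat{X}$. The \emph{size} of $\hat{C}$ is $|\hat{C} \cap G|$, which is the number of nontrivial curves in $\pd C$ plus $|C \cap K|$. By Lemma \ref{planar}(b), no sphere has size $1$. The spheres $\hat{C}$ are disjoint, and we call the pieces into which they cut $\hat{X}$ \emph{blocks}. A block $Q$ contains at most one event. Its graph $G_Q$ has a position in which the spheres from the lower level give lower vertices and those from the upper level give upper vertices, as follows.

\be
\item[(A)] Suppose that $Q$ contains no event, or contains a maximum or minimum of $F$. Then $G_Q$ is empty or consists of monotone edges joining a lower vertex to an upper vertex.

\item[(B)] Suppose that $Q$ contains a critical point of $K$, a puncture, or a saddle $\sigma$ with $C_\sigma \subset X$. Then $Q \cong S^2 \times I$, and $G \cap Q$ is monotone except for at most one critical point or trivalent vertex. In the case of a saddle, the strands through the disks bounded by $s_1$ and $s_2$ approach each other along the band. They meet in a critical point if $\sigma$ is a turn and in a trivalent vertex if $\sigma$ is a fork.

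\item[(C)] Suppose that $Q$ contains a saddle $\sigma$ with $C_\sigma \not\subset X$, and say that $s_1$ and $s_2$ lie below $\sigma$. Then two components $C_1$ and $C_2$, with $s_i \subset \pd C_i$, are banded together to form a component $C_3$. The sphere $\hat{C}_3$ is the connected sum of $\hat{C}_1$ and $\hat{C}_2$, taken along small disks that straddle $s_1$ and $s_2$. This sum also joins the disks bounded by $s_1$ and $s_2$ into a single disk, in which the two strands of $G$ then meet as in (B). Hence $G_Q$ can be drawn in a vertical plane with two lower vertices side by side and one upper vertex. The two innermost edges leaving the lower vertices meet in a maximum or a trivalent vertex, and everything else is monotone.
\ee

Call a block \emph{significant} if it contains a critical point of $K$, a puncture, a fork, or a large turn $\sigma$ with $C_\sigma \subset X$. Let $e(X)$ be the number of significant blocks. A puncture or fork contributes one such block to each of two pieces, while a critical point of $K$ or a large turn contributes one block in all. By Lemma \ref{forest},
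\begin{equation}\label{events}
\sum_X e(X) \leq 2b + 2T + 2T + (2b-2) < 4(b+T).
\end{equation}
The next lemma shows that the remaining blocks, however numerous, cost very little.

\begin{lemma}\label{kappa}
For each piece $X$, we have $\kappa(G) \leq 7\,e(X)$.
\begin{proof}
Since $G$ is connected, each sphere of size $0$ bounds a ball missing $G$, and we may ignore the blocks in these balls. Cut along all spheres of size $2$. This groups the blocks into regions $R$, and it expresses $G$ as an iterated connected sum, along edges, of the graphs $G_R$. Let $e(R)$ be the number of significant blocks in $R$. Let $\tau_R$ be the tree with a node for each block of $R$ and an edge for each sphere of size at least $3$ in $R$. \\

We claim that a block that is not significant cannot have valence $1$ in $\tau_R$. The two spheres of a block of type (A) have the same size, so its valence is $0$ or $2$. An insignificant block of type (B) contains a small turn, so its spheres have sizes $2$ and $0$ and its valence is $0$. An insignificant block of type (C) contains a turn, so its spheres have sizes $q_1$, $q_2$, and $q_1+q_2-2$, where $q_1,q_2 \geq 2$. Its valence is $0$, $2$, or $3$ according to whether both, one, or neither of $q_1$ and $q_2$ equals $2$. This proves the claim. \\

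If $e(R) = 0$, it follows that $R$ is a single block of valence $0$. The descriptions above then show that $G_R$ is an unknot. \\

Suppose that $e(R) \geq 1$. Every leaf of $\tau_R$ is significant, so $\tau_R$ has fewer than $e(R)$ nodes of valence $3$. We use Lemma \ref{glue} to assemble a position of $G_R$ from the positions of its blocks. The vertices coming from spheres of size $2$ are not glued, and they become critical points. Each significant block therefore contributes at most $1+3 = 4$ to the count defining $\kappa$. A block of type (A) contributes nothing, and an insignificant block of valence $3$ contributes one critical point. In an insignificant block of type (C) and valence $2$, the vertex coming from the sphere of size $2$ and the critical point coming from the turn form a planar zigzag. We straighten this zigzag before gluing, and then the block contributes nothing. Thus $\kappa(G_R) \leq 5\,e(R)$. \\

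Finally, summing with an unknot does not change a graph, and in general
\[ \kappa(H_1 \# H_2) \leq \kappa(H_1) + \kappa(H_2) + 2. \]
To see this, regard the two points at which the sum is taken as vertices of valence two in monotone arcs. One can be made upper and the other lower at the cost of one critical point each, and Lemma \ref{glue} applies after a vertical translation. Since $X$ has punctures, some region has $e(R) \geq 1$, and we conclude that
\[ \kappa(G) \leq \sum_{e(R) \geq 1} \left( 5\,e(R)+2 \right) \leq 7\,e(X). \qedhere \]
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main4}]
If $\Ss$ is empty, the only piece has complexity $2\,b(K)$ and there is nothing to prove. Otherwise, Lemmas \ref{contract} and \ref{kappa} and inequality (\ref{events}) give
\[ \sum_X c(X) \leq 7\,t \sum_X e(X) \leq 28\,t\,(b(K)+T). \]
For the other inequality, take positions realizing each $c(X)$. For each sphere, use (M1) to make one of its vertices upper and the other lower. This adds at most $2T$ critical points. The pieces are arranged in a tree, so we may translate them vertically until corresponding vertices have equal heights. By Lemma \ref{glue}, $2\,b(K) \leq \sum c(X) + 2T$.
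\end{proof}

\section{Thin position and trunk}
A collection of $m-1$ regular level spheres meeting $k \in \K$ cuts $S^3$ into $m$ pieces, which we call \emph{slabs}. We now show that if there are enough slabs, then one of them can be simplified without affecting the others.

\begin{lemma}\label{replace}
Let $t \geq 2$. Suppose that $k \in \K$ is cut into $m \geq b(K)/t$ slabs by level spheres that each meet $k$ in at most $t$ points. Then there exist a slab $W$ and a position $k' \in \K$ such that
\be
\item outside $W$, the critical points of $k'$ have the same heights and types as those of $k$, and each level sphere meets $k'$ and $k$ in the same number of points;
\item inside $W$, the position $k'$ has at most $57\,t^2$ critical points and meets each level sphere in at most $58\,t^2$ points.
\ee
\begin{proof}
The level spheres form a system $\Ss$ with $T \leq tm$ punctures. The graph of each slab has a signed position with the same heights as $k$, obtained by pinching the ends of its strings together horizontally. Let $\Ss'$ be the incompressible system given by Lemma \ref{compress}. Assign each piece of $\Ss'$ to the slab that contains its strings. By Theorem \ref{main4}, there is a slab $W$ whose pieces have total complexity at most
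\[ \frac{28\,t\,(b(K) + tm)}{m} \leq 56\,t^2. \]

For each piece $Y$ assigned to $W$, take a position of $K_Y$ realizing $c(Y)$, and rescale it so that its heights lie strictly between those of the bottom and top of $W$. By part (1) of Lemma \ref{compress}, each vertex of $K_Y$ comes from either the top or the bottom of $W$. Using (M1) and (M2), make the vertices of the first kind upper and raise them to the height of the top of $W$. Likewise, make those of the second kind lower and move them to the height of the bottom. This adds at most $2t \leq t^2$ critical points in all. \\

For every other piece, use the position given by part (3) of Lemma \ref{compress}. The hypotheses of Lemma \ref{glue} now hold, and after a small perturbation inside $W$ we obtain $k' \in \K$ satisfying (1), with at most $57\,t^2$ critical points in $W$. A level sphere in $W$ is separated from one of the two ends of $W$ by at most half of these critical points. It therefore meets $k'$ in at most $t + 57\,t^2 \leq 58\,t^2$ points.
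\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $t = \tr(K)$ and $b = b(K)$. Consider positions $k \in \K$ that are cut into slabs by level spheres meeting $k$ in at most $t$ points, in such a way that each slab contains at most $57\,t^2$ critical points. A position of minimal trunk, cut between each pair of consecutive critical points, is an example. Choose one with the fewest slabs, say $m$. \\

Suppose that $m \geq 2\lceil b/t \rceil$. Group the slabs into $\lceil b/t \rceil$ larger slabs, each a union of at least two of the original ones, and apply Lemma \ref{replace} to the larger slabs. We keep $W$ as a single slab and restore the original cuts outside $W$. This gives an example with fewer slabs, a contradiction. Thus $m < 2\lceil b/t \rceil \leq 6b/t$, where the last inequality follows from (\ref{trunkbound}). \\

Hence $k$ has at most $342\,tb$ critical points, half of which are maxima. As in the proof of Lemma \ref{replace}, $\tr(k) \leq 58\,t^2$. Therefore $w(K) \leq 342 \cdot 58\,t^3 b \leq 2 \cdot 10^4\,t^3 b$.
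\end{proof}

\begin{cor}
If $K$ is bridge-thin, then $\tr(K) \geq (b(K)/10^4)^{1/3}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $k$ be a thin position with tuple $(x_1,\dots,x_p)$, and let $b = b(K)$. By (\ref{trunkbound}), it suffices to treat $2 \leq t \leq 2b$. Let $n$ be the number of entries with $t/2 < x_i \leq t$, and let $m = \lceil b/t \rceil \leq 3b/t$. We claim that
\begin{equation}\label{dyadic}
n \leq 2 \cdot 10^4 \, t^2 b.
\end{equation}
This is clear if $n < m$. Otherwise, cut along $m-1$ of these $n$ levels, chosen so that each slab contains at least $n/m - 2$ of the remaining ones. Let $W$ and $k'$ be given by Lemma \ref{replace}. The entries of the tuple of $k$ interior to $W$ have sum at least $(n/m-2)\,t/2$, while those of $k'$ have sum at most $57 \cdot 58\,t^4 = 3306\,t^4$. The other entries of $k'$ are entries of $k$. Since $w(k) \leq w(k')$, we obtain
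\[ n \leq m\,(6612\,t^3+2) \leq 2 \cdot 10^4\,t^2 b, \]
which proves (\ref{dyadic}). Applying (\ref{dyadic}) to those of $t, t/2, t/4, \dots$ that are at least $2$ and summing, we find that at most $3 \cdot 10^4\,t^2b$ entries satisfy $x_i \leq t$. \\

Since $w(k) \leq 2b^2$, at most $2b^2/t$ entries exceed $t$. Taking $t = 2b^{1/3}$ gives $p \leq (12 \cdot 10^4+1)\,b^{5/3}$, and so $b(k) = (p+1)/2 \leq 10^5\,b^{5/3}$.
\end{proof}

\section{Knots with diagrams of small tree-width}
We use the following result of de Mesmay, Purcell, Schleimer, and Sedgwick \cite[Sections 2 and 3]{tree}. A tangle in a thrice-punctured 3-sphere is \emph{flat} if it consists of disjoint essential arcs in an equatorial pair of pants.

\begin{thm}\label{spheres}
Suppose that $K$ has a diagram of tree-width $n$. Then there is a family of disjoint spheres, each meeting $K$ transversely in at most $4n+4$ points, such that every piece is either a ball containing a trivial tangle or a thrice-punctured 3-sphere containing a flat tangle.
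\end{thm}

The number of spheres here depends on the diagram. We will use Theorem \ref{main4} to discard most of them. For a piece $X$ of a system, let $\beta(X)$ be the least number of critical points in a position of $K_X$ whose vertices are all upper, and let $q(X)$ be the number of punctures in $\pd X$. In such a position every string contains a minimum. Together with (M1), this gives
\begin{equation}\label{beta}
q(X)/2 \leq \beta(X) \leq c(X) + q(X).
\end{equation}
If $X$ and $Y$ meet along a sphere with $q$ punctures, then (M1) and Lemma \ref{glue} give
\begin{equation}\label{betasum}
\beta(X \cup Y) \leq \beta(X) + \beta(Y) + q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $t = 4n+4$ and $b = b(K)$, and take the spheres given by Theorem \ref{spheres}. Any sphere that misses $K$ bounds an empty ball and may be discarded. Each piece has at most $3t$ punctures. Its strings are either those of a trivial tangle or lie in at most three parallel families in a pair of pants. In either case, its graph can be drawn in a vertical plane with all vertices upper and one minimum on each string. By Lemma \ref{compress}, we obtain an incompressible system in which each sphere has at most $t$ punctures and each piece $X$ satisfies $q(X) \leq 3t$ and $\beta(X) \leq 3t/2$. \\

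The pieces of this system are the nodes of a tree. Choose a root, and working from the leaves toward the root, merge the pieces into connected \emph{clusters} as follows. On reaching a piece $X$, start a cluster with $X$, and attach to it, one at a time, the clusters of those children of $X$ that have not been declared heavy. If at some stage the cluster satisfies $\beta \geq 115\,t^2$, stop and declare it \emph{heavy}. Clusters that are left unattached remain as they are. By (\ref{betasum}) and (\ref{beta}), every final cluster $Y$ satisfies
\[ \beta(Y) \leq 231\,t^2 \qquad \text{and} \qquad q(Y) \leq 462\,t^2. \]

The spheres that separate distinct clusters form an incompressible system. Let $T$ be its number of punctures, and let $m$ be the number of heavy clusters. Each of these spheres lies in the boundary of a piece with which a heavy cluster was started, so $T \leq 3tm$. By (\ref{beta}) and Theorem \ref{main4},
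\[ 115\,t^2 m \leq \sum_Y \beta(Y) \leq 28\,t\,(b+T) + 2T \leq 28\,tb + 87\,t^2m. \]
It follows that $m \leq b/t$, that $T \leq 3b$, and that $\sum \beta(Y) \leq 115\,tb$. In particular, there are at most $T/2+1 \leq 3b$ clusters. \\

Next we put the clusters in order. Suppose that a tree with $N$ nodes has weighted edges and that the edges at each node have total weight at most $\Delta$. Then the nodes can be ordered so that the edges leaving any initial segment have total weight at most $\Delta \log_2 N$. Indeed, list first a node whose removal leaves components with at most $N/2$ nodes, and then list those components one after another, each ordered inductively. We apply this to the tree of clusters, weighting each sphere by its number of punctures, with $\Delta = 462\,t^2$. \\

Place the clusters in disjoint ranges of heights in this order, each in a position realizing $\beta$. For each sphere, make its vertex in the later cluster lower, and raise its vertex in the earlier cluster to the same height. Lemma \ref{glue} gives $k \in \K$ with at most $115\,tb + T \leq 116\,tb$ critical points. A level sphere between two consecutive ranges meets $k$ in at most $462\,t^2\log_2(3b)$ points, and each range contains at most $231\,t^2 + 462\,t^2$ critical points. Hence
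\[ \tr(k) \leq 462\,t^2\log_2(3b) + 693\,t^2, \]
and multiplying by the number of critical points completes the proof.
\end{proof}

The standard diagram of an arborescent knot is built from single crossings by repeatedly adding tangles with four ends, so these diagrams have uniformly bounded tree-width. Hence we have

\begin{cor}
There is a constant $C$ such that every arborescent knot $K$ satisfies $w(K) \leq C \cdot b(K)\log_2(3\,b(K))$. For each $n$, the bridge-thin knots that have a diagram of tree-width at most $n$ have bounded bridge number.
\end{cor}

\end{document}
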